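\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[round]{natbib}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathsf P}}
\newcommand{\Q}{{\mathsf Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\Tcal}{{\mathcal T}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\Zcal}{{\mathcal Z}}
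\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A comparison theorem for e-variables\\ and a uniform Chernoff--Stein lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study e-variables for a composite null against a composite alternative, based on $n$ i.i.d.\ observations. Optimal e-variables are generally not products, but we show that comparisons between them tensorize. For two arbitrary testing problems, an inequality between R\'enyi divergences of a \emph{single} observation lets one convert bets on $n$ observations from the first problem to the second. The price does not increase under any null law and the value does not decrease under any alternative, even for a more risk averse bettor. Our main application is a Chernoff--Stein lemma that is uniform over testing problems. Let $N$ be the first sample size at which some e-variable has expected logarithm at least $\log(1/\alpha)$ under every alternative. If one-observation likelihood ratios are bounded above, the minimax power at level $\alpha$ rises from near zero to near one within $N \pm O(N/\sqrt{\log(1/\alpha)})$. The minimax expected duration of a sequential test lies in the same window, and one e-process achieves this for all small $\alpha$. The constants do not depend on the dimension, complexity, or separation of the hypotheses, and no convexity or reference measure is needed. A bound on the $\chi^2$-divergence suffices at a logarithmic cost. We also show that second moments determine the optimal evidence up to a constant factor in sample size, and obtain a dichotomy between sharp thresholds and U-statistics of bounded order.
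\end{abstract}

\section{Introduction}

Let $Z_1,Z_2,\ldots$ be i.i.d.\ observations in a measurable space $\Zcal$. We wish to test that their law lies in a set $\Pcal$ against the alternative that it lies in a set $\Qcal$. An \emph{e-variable} for $n$ observations is a nonnegative statistic $X$ whose expectation is at most one under each $\P \in \Pcal$. Its \emph{e-power} under $\Q$ is $\E_\Q[\log X]$. The largest worst-case e-power is the GROW value of \cite{GHK}, which we denote by $G(n)$.

This criterion now has a very general theory. For a point alternative, \cite{LRR} show that an optimal e-variable, the \emph{numeraire}, always exists and is dual to a reverse information projection. They also treat power utilities, which lead to reverse R\'enyi projections. \cite{RLRR} extend the duality to composite alternatives.

These results leave open what $G(n)$ says about the testing problem. Does it determine how many observations a test needs, or how long a sequential test must run? Would another utility function give a different answer? For simple hypotheses the log-optimal e-variable is a product, and the law of large numbers settles such questions. This is the classical case for the logarithm \citep{Breiman}. For nonconvex hypotheses the optimal e-variable is a complicated function of the whole sample, and the argument is unavailable.

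Recent work gives answers in the limit, for \emph{fixed} hypotheses. \cite{RR} identify the optimal growth rate as $d = \lim_n G(n)/n$. For a point alternative, \cite{Ramdas} and \cite{DS} show that the optimal expected duration of a level-$\alpha$ sequential test is $(1+o(1))\log(1/\alpha)/d$ as $\alpha \to 0$, and the latter authors show that $d$ is the Stein exponent. These theorems need no assumptions. However, how small $\alpha$ must be depends on the hypotheses, and in high dimensions $\log(1/\alpha)/d$ can be too small by an arbitrarily large factor; see Section~\ref{S_uniformity}. In a different direction, \cite{VE} obtain finite-sample bounds from one-observation R\'enyi projections, and \cite{Forre} compares e-power with the type~II error of test supermartingales.

Our main result relates the different criteria at every sample size. It says that \emph{an inequality between two R\'enyi divergences, checked for one observation on the convex hulls of the hypotheses, lifts to bets on any number of observations}. The divergences may have different orders and belong to different testing problems. In particular, one can trade risk aversion for sample size at a rate computed from one observation. If $\Q \le K\P$ for all $\P \in \Pcal$ and $\Q \in \Qcal$, a bettor with relative risk aversion $\gamma'$ can secure the same certainty equivalent as one with risk aversion $\gamma < \gamma'$ who sees each observation with probability
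\[
\frac{K^{1/\gamma'}-1}{K^{1/\gamma}-1}.
\]
No other feature of the hypotheses enters.

Taking $\gamma$ and $\gamma'$ close to one gives a uniform Chernoff--Stein lemma. Up to a relative error of order $1/\sqrt{\log(1/\alpha)}$, three numbers coincide: the sample size at which $G(n)$ reaches $\log(1/\alpha)$, the minimax sample size for any fixed power in $(0,1)$, and the minimax expected duration of a sequential test. For a point alternative, thresholding the numeraire is an optimal test to this accuracy. A tail condition on the likelihood ratios is needed here, as it is for simple hypotheses.

Two further consequences apply at any level. First, a statistic with small second moment under the null and large mean under the alternative can be turned into a powerful e-variable, whatever its variance under the alternative. Second, against a point alternative, every test can be imitated by a U-statistic of bounded order, except on a part of the null that slightly more data would rule out almost without error. Both statements assume bounded likelihood ratios.

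The method draws on several earlier ideas. Comparison of experiments goes back to \cite{Blackwell}; \cite{MPST} relate its large-sample version for simple hypotheses to R\'enyi divergences. When both divergences are relative entropies, our condition is a variant of the less noisy order of \cite{KM}, whose tensorization is known \citep{PW}. The betting interpretation of R\'enyi divergences appears in \cite{BLP}. Our induction is the Minkowski argument used to tensorize hypercontractive and reverse hypercontractive inequalities \citep{Bonami,Borell,MOS}, and \cite{LHV} use the latter to prove converses with error terms of order $\sqrt n$. The new step is to replace the linear noise operator by a nonlinear conversion of bets that respects all null and alternative laws at once. This is why our errors depend on the amount of evidence and not on $n$.

\paragraph{Paper outline.} Section~\ref{S_comparison} proves the comparison theorem. Section~\ref{S_risk} applies it to subsampling and gives explicit conversions that need no reference measure. Section~\ref{S_stein} contains the uniform Chernoff--Stein lemma and its sequential form, and Section~\ref{S_examples} gives examples. Section~\ref{S_ustat} treats U-statistics, and Section~\ref{S_summary} summarizes. A compactness argument is deferred to Appendix~\ref{app_limit}.

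\paragraph{Notation.} A \emph{bet} is a $[0,\infty]$-valued measurable function. It is \emph{moderate} if it is bounded and bounded away from zero. A \emph{test} is a $[0,1]$-valued measurable function. We write $\Ecal_n$ for the e-variables based on $n$ observations, and use the same symbol for a law and its powers. For $\gamma > 0$, the utility with risk aversion $\gamma$ and the \emph{value} (certainty equivalent) of a bet are
\[
u_\gamma(t) = \frac{t^{1-\gamma}-1}{1-\gamma}, \qquad V^\gamma_\Q(X) = \E_\Q[X^{1-\gamma}]^{1/(1-\gamma)},
\]
with $u_1 = \log$ and $V^1_\Q(X) = \exp \E_\Q[\log X]$. We set $\E_\Q[\log X] = -\infty$ if the negative part is not integrable. Thus $u_\gamma(V^\gamma_\Q(X)) = \E_\Q[u_\gamma(X)]$, and both $u_\gamma$ and $V^\gamma$ are nonincreasing in $\gamma$. We call $\E_\P[X]$ the \emph{price} of $X$ under $\P$.

The R\'enyi divergence of order $s$ is $R_s(\Q \mid \P) = (s-1)^{-1}\log\int q^s p^{1-s}$, and $R_1 = H$ is the relative entropy. For all probability measures $\P,\Q$ and all $\gamma > 0$,
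\begin{equation}\label{eq_variational}
R_{1/\gamma}(\Q \mid \P) = \sup_{X \text{ moderate}} \log \frac{V^\gamma_\Q(X)}{\E_\P[X]}.
\end{equation}
For $\gamma = 1$ this is the Donsker--Varadhan formula. For $\gamma \ne 1$ it is the R\'enyi--Donsker--Varadhan formula of \cite{Birrell}, written for $X = e^{g/\gamma}$.

\section{The comparison theorem}\label{S_comparison}

Fix disjoint nonempty index sets $\Theta_0$ and $\Theta_1$. A \emph{testing problem} $\Tcal$ consists of null laws $(\P_\theta)_{\theta \in \Theta_0}$ and alternatives $(\Q_\eta)_{\eta \in \Theta_1}$ on a space $\Zcal$. We write $\Tcal^n$ for the problem with $n$ i.i.d.\ observations, and $\P_\pi$, $\Q_\rho$ for the one-observation mixtures under finitely supported priors $\pi$, $\rho$. Let $\Tcal'$ be a second problem with the same index sets and laws $\P'_\theta$, $\Q'_\eta$ on $\Zcal'$. Fix risk aversions $0 < \gamma \le \gamma'$.

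\begin{definition}
Let $F \subset \Theta_0 \cup \Theta_1$ and $\delta \in \R$. A bet $Y$ for $\Tcal'$ \emph{matches} a bet $X$ for $\Tcal$ on $F$ with loss $\delta$ if
\[
\E_{\P'_\theta}[Y] \le e^\delta\, \E_{\P_\theta}[X] \quad\text{and}\quad V^{\gamma'}_{\Q'_\eta}(Y) \ge V^\gamma_{\Q_\eta}(X)
\]
for all $\theta \in F \cap \Theta_0$ and $\eta \in F \cap \Theta_1$. If $F$ is not mentioned, it is the whole index set.
\end{definition}

With zero loss, an e-variable is matched by an e-variable. Since values are compared separately for each alternative, a match is at least as good for the GROW criterion and for any version of it with offsets.

\begin{theorem}\label{T_comparison}
For arbitrary problems $\Tcal,\Tcal'$ and $\delta \in \R$, consider the following statements.
\begin{enumerate}
\item\label{c1} $R_{1/\gamma}(\Q_\rho \mid \P_\pi) \le R_{1/\gamma'}(\Q'_\rho \mid \P'_\pi) + \delta$ for all finitely supported $\pi$ and $\rho$.
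\item\label{c2} For all finite $F$ and $\delta' > \delta$, every moderate bet for $\Tcal$ is matched on $F$ with loss $\delta'$ by a moderate bet for $\Tcal'$.
\item\label{c3} For all $n$, finite $F$, and $\delta' > \delta$, every moderate bet for $\Tcal^n$ is matched on $F$ with loss $n\delta'$ by a moderate bet for $(\Tcal')^n$.
\end{enumerate}
Then \ref{c1} implies \ref{c2}, which is equivalent to \ref{c3}. If $\gamma = \gamma'$ or $\Theta_1$ is a singleton, all three are equivalent.
\end{theorem}

When $\Tcal'$ has a reference measure, one bet works for all indices and there is no slack. This follows at once from the theorem and Lemma~\ref{L_limit}.

\begin{corollary}\label{C_dominated}
Assume \ref{c1}, and let all laws of $\Tcal'$ be absolutely continuous with respect to one probability measure. If $\gamma' \le 1$, assume also that for each $\eta$ there is $\theta$ with $R_{1/\gamma'}(\Q'_\eta \mid \P'_\theta) < \infty$. Then every bet for $\Tcal^n$ with finite prices is matched with loss $n\delta$ by a bet for $(\Tcal')^n$.
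\end{corollary}

The passage from one observation to $n$ is isolated in a lemma, which we will use again.

\begin{lemma}\label{L_tensor}
Let $F$ be any set of indices. Suppose that for every measurable space $\Wcal$ and moderate $X$ on $\Wcal \times \Zcal$ there is a moderate $Y$ on $\Wcal \times \Zcal'$ such that $Y(w,\cdot)$ matches $X(w,\cdot)$ on $F$ with loss $\delta$ for every $w$. Then every moderate bet for $\Tcal^n$ is matched on $F$ with loss $n\delta$ by a moderate bet for $(\Tcal')^n$.
\end{lemma}

\begin{proof}
For a moderate function $f$ of independent variables $z$ and $z'$, Minkowski's inequality for power means states that
\begin{equation}\label{eq_minkowski}
V^{\gamma'}_{z'} V^\gamma_z f \ge V^\gamma_z V^{\gamma'}_{z'} f,
\end{equation}
where the subscript shows the variable being integrated. To verify this for all signs, set $p = 1-\gamma \ge p' = 1-\gamma'$. If $p \ne 0$, apply Jensen's inequality to $f^p$ and the power mean of order $p'/p$, which is concave for $p > 0$ and convex for $p < 0$, and raise the result to the power $1/p$. If $p = 0$, use the concavity of $g \mapsto \log V^{\gamma'}(e^g)$.

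Let $X_0$ be a moderate bet on $\Zcal^n$. Given $X_{i-1}$, apply the hypothesis to coordinate $i$, with the other coordinates as $w$. This yields a moderate function $X_i$ of $(z'_1,\ldots,z'_i,z_{i+1},\ldots,z_n)$. By Fubini's theorem each step multiplies the price under $\theta \in F$ by at most $e^\delta$. Under $\eta \in F$, \eqref{eq_minkowski} and the matching property give
\[
V^{\gamma'}_{\le i} V^\gamma_{>i} X_i
\ge V^{\gamma'}_{<i} V^\gamma_{>i} V^{\gamma'}_i X_i
\ge V^{\gamma'}_{<i} V^\gamma_{>i} V^\gamma_i X_{i-1}
= V^{\gamma'}_{\le i-1} V^\gamma_{>i-1} X_{i-1}.
\]
Hence $V^{\gamma'}(X_n) \ge V^\gamma(X_0)$, and $X_n$ is the required bet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_comparison}]
\ref{c1} $\Rightarrow$ \ref{c2}: Let $X$ be moderate, and set $p_\theta = e^\delta\E_{\P_\theta}[X]$ and $v_\eta = V^\gamma_{\Q_\eta}(X)$. Let $S \subset \R^F$ consist of the vectors $(s_\theta,t_\eta)$ for which some moderate $Y$ satisfies $s_\theta \ge \E_{\P'_\theta}[Y]$ and $t_\eta \le \E_{\Q'_\eta}[u_{\gamma'}(Y)]$ for all indices in $F$. This set is convex. It suffices to show that $(p_\theta,u_{\gamma'}(v_\eta))$ lies in its closure, because an approximating $Y$, multiplied by a constant slightly larger than one, then matches $X$ with loss $\delta'$.

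If not, separation gives weights $a_\theta,b_\eta \ge 0$ with
\begin{equation}\label{eq_separation}
\sup_{Y} \Big( \sum_\eta b_\eta \E_{\Q'_\eta}[u_{\gamma'}(Y)] - \sum_\theta a_\theta \E_{\P'_\theta}[Y] \Big) < \sum_\eta b_\eta u_{\gamma'}(v_\eta) - \sum_\theta a_\theta p_\theta.
\end{equation}
Large constant bets rule out $a = 0$, and small ones rule out $b = 0$. Normalize $a$ and $b$ to priors $\pi$ and $\rho$, and restrict to those $Y$ with $\E_{\P'_\pi}[Y] = e^\delta\E_{\P_\pi}[X]$. The price terms in \eqref{eq_separation} then cancel. By \eqref{eq_variational} and \ref{c1}, the supremum of $V^{\gamma'}_{\Q'_\rho}(Y)$ over these bets is
\[
\E_{\P_\pi}[X]\, e^{\delta + R_{1/\gamma'}(\Q'_\rho \mid \P'_\pi)}
\ge \E_{\P_\pi}[X]\, e^{R_{1/\gamma}(\Q_\rho \mid \P_\pi)}
\ge V^\gamma_{\Q_\rho}(X) = V^\gamma_\rho(v) \ge V^{\gamma'}_\rho(v).
\]
Applying $u_{\gamma'}$ contradicts \eqref{eq_separation}.

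\ref{c2} $\Leftrightarrow$ \ref{c3}: Only the forward direction needs proof. Let $X$ be moderate on $\Wcal \times \Zcal$ and let $s > 0$. The prices and values of $X(w,\cdot)$ indexed by $F$ are finitely many moderate functions of $w$. Partition $\Wcal$ into finitely many measurable cells on which each of them varies by a factor of at most $e^s$. In each cell pick a point $w_0$, match $X(w_0,\cdot)$ by some $y$ with loss $\delta + s$, and set $Y(w,\cdot) = e^s y$ throughout the cell. This verifies the hypothesis of Lemma~\ref{L_tensor} with loss $\delta + 3s$.

\ref{c2} $\Rightarrow$ \ref{c1}: Let $Y$ match $X$ on the supports of $\pi$ and $\rho$. Then $\E_{\P'_\pi}[Y] \le e^{\delta'}\E_{\P_\pi}[X]$. If $\gamma = \gamma'$ or $\Theta_1$ is a singleton, we also have $V^{\gamma'}_{\Q'_\rho}(Y) \ge V^\gamma_{\Q_\rho}(X)$. Now use \eqref{eq_variational} and let $\delta' \downarrow \delta$.
\end{proof}

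\section{Risk aversion and sample size}\label{S_risk}

We return to one pair $\Pcal,\Qcal$ and compare it with a subsampled copy of itself. A \emph{$c$-thinned} observation is retained with probability $c$ and otherwise replaced by a blank symbol $*$. Its law is $\P^{(c)} = c\P + (1-c)\delta_*$. Throughout this section $\Tcal$ is the thinned problem and $\Tcal'$ is the original one. Define
\[
G_\gamma(n) = \sup_{X \in \Ecal_n} \inf_{\Q \in \Qcal} \log V^\gamma_\Q(X),
\]
so that $G_1 = G$.

\begin{corollary}\label{C_exchange}
Suppose $\Pcal \cup \Qcal$ has a reference measure. Let $\gamma > 1$ and $c \in (0,1]$ satisfy $R_{1/\gamma}(\Q \mid \P) \ge c H(\Q \mid \P)$ for all $\P \in \conv(\Pcal)$ and $\Q \in \conv(\Qcal)$. If $B$ is binomial with parameters $(n,c)$, then
\[
\E[G(B)] \le G_\gamma(n) \le G(n).
\]
\end{corollary}

\begin{proof}
Since $H(\Q^{(c)} \mid \P^{(c)}) = cH(\Q \mid \P)$, Corollary~\ref{C_dominated} applies with risk aversions $1$ and $\gamma$ and with zero loss. Use it on the bet that applies a nearly optimal element of $\Ecal_k$ whenever $k$ observations are retained. The second inequality is monotonicity of the value.
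\end{proof}

For simple hypotheses with finite relative entropy and the largest admissible $c$, the first inequality is an equality. We next give two explicit conversions. They need no reference measure for the null, and both rest on an elementary inequality.

\begin{lemma}\label{L_pointwise}
Let $0 < \gamma < \gamma'$, $L > 1$, and $0 < c \le (L^{\gamma/\gamma'}-1)/(L-1)$. Then $c\,u_\gamma(t) \le u_{\gamma'}(1-c+ct)$ for $0 < t \le L$.
\end{lemma}

\begin{proof}
The function $g(t) = t^{\gamma/\gamma'} - (1-c+ct)$ is concave with $g(1) = 0$ and $g(L) \ge 0$. Hence $g \le 0$ on $(0,1]$ and $g \ge 0$ on $[1,L]$. The difference $u_{\gamma'}(1-c+ct) - c\,u_\gamma(t)$ vanishes at $t = 1$, and its derivative has the sign of $g$.
\end{proof}

\begin{theorem}\label{T_bounded}
Suppose $\Q \le K\P$ for all $\P \in \Pcal$ and $\Q \in \Qcal$, where $K > 1$. Let $0 < \gamma < \gamma'$ and
\[
0 < c \le \frac{K^{1/\gamma'}-1}{K^{1/\gamma}-1}.
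\]
Then every e-variable for $n$ observations that are $c$-thinned is matched with zero loss by an element of $\Ecal_n$.
\end{theorem}

\begin{proof}
Let $K\mu$ be the least upper bound of $\Qcal$ in the lattice of finite measures. Then $\Q \le K\mu$ and $\mu \le \P$ for all $\Q$ and $\P$. A moderate bet on one thinned observation consists of a function $x$ on $\Zcal$ and a payoff $x_*$ for the blank. Set $L = K^{1/\gamma}$, and let $k$ be the unique solution of
\begin{equation}\label{eq_k}
(1-c)(k-x_*) = c\int (x-Lk)^+ d\mu.
\end{equation}
It lies between $x_*$ and the supremum of the bet. It depends measurably on any parameter $w$, since the difference of the two sides is continuous and strictly increasing in $k$. Define
\[
y = (1-c)k + c\,(x \wedge Lk).
\]
In words, we sell the payoffs above $Lk$, use the proceeds to raise the payoff for the blank, and average over the thinning.

Since $\mu \le \P$, \eqref{eq_k} gives $\E_\P[y] \le (1-c)x_* + c\,\E_\P[x]$. For the values, concavity and $u_\gamma'(L) = 1/K$ yield
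\[
u_\gamma\Big(\frac{x_*}{k}\Big) \le \frac{x_*-k}{k}, \qquad
u_\gamma\Big(\frac{x}{k}\Big) \le u_\gamma\Big(\frac{x}{k} \wedge L\Big) + \frac{(x-Lk)^+}{Kk}.
\]
Using $\Q \le K\mu$, \eqref{eq_k}, and then Lemma~\ref{L_pointwise}, we get
\[
(1-c)u_\gamma\Big(\frac{x_*}{k}\Big) + c\,\E_\Q\Big[u_\gamma\Big(\frac xk\Big)\Big]
\le c\,\E_\Q\Big[u_\gamma\Big(\frac xk \wedge L\Big)\Big]
\le \E_\Q\Big[u_{\gamma'}\Big(\frac yk\Big)\Big].
\]
If $v$ and $v'$ are the values of the old and new bets, this says $u_\gamma(v/k) \le u_{\gamma'}(v'/k)$. As $u_{\gamma'} \le u_\gamma$, we have $v \le v'$. Lemmas~\ref{L_tensor} and~\ref{L_limit} finish the proof. The latter applies because any null law dominates all alternatives, with bounded densities.
\end{proof}

As $K \downarrow 1$ the bound on $c$ tends to $\gamma/\gamma'$. This limit cannot be improved, since it is also the limit of $R_{1/\gamma'}/R_{1/\gamma}$ for two laws whose likelihood ratio tends uniformly to one. The choice $\gamma = 1/2$ has the following consequence.

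\begin{corollary}\label{C_second}
Under the assumption of Theorem~\ref{T_bounded}, let $f$ be a statistic of $n$ observations with $\E_\P[f^2] \le 1$ for all $\P \in \Pcal$, and let $m = \lceil (K+1)n \rceil$. Then some $Y \in \Ecal_m$ satisfies $\E_\Q[\log Y] \ge 2\log\E_\Q[|f|] - \log 2$ for all $\Q \in \Qcal$. In particular,
\[
G_{1/2}(n) - \log 2 \le G(m) \le G_{1/2}(m).
\]
\end{corollary}

\begin{proof}
Take $\gamma = 1/2$, $\gamma' = 1$, and $c = 1/(K+1)$. A binomial variable with mean at least $n$ is at least $n$ with probability $p \ge 1/2$. On this event bet $f^2/p$, evaluated on the first $n$ retained observations, and otherwise bet zero. This is an e-variable with value $p\,\E_\Q[|f|]^2$.
\end{proof}

For risk aversions near one, the bound on the likelihood ratios can be relaxed to
\begin{equation}\label{eq_chi}
\Q \ll \P \quad\text{and}\quad \E_\P\big[(d\Q/d\P)^2\big] \le K \quad\text{for all } \P \in \Pcal,\ \Q \in \Qcal.
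\end{equation}
We refer to the stronger assumption $\Q \le K\P$ as the \emph{bounded case}.

\begin{proposition}\label{P_moment}
Assume \eqref{eq_chi}. Let $\Lambda \ge \log(eK)$ and $0 < \varepsilon \le 1/20$, and set
\[
h = \varepsilon/\Lambda, \qquad \gamma = 1-h, \qquad \gamma' = 1+h, \qquad c = 1-14\varepsilon.
\]
Then every e-variable for $n$ observations that are $c$-thinned is matched with loss $30 n\varepsilon K e^{-\Lambda}$ by a bet on $n$ observations. In the bounded case the loss can be taken to be zero.
\end{proposition}

\begin{proof}
Set $L = e^{6\Lambda}$ and $r = \gamma/\gamma' \ge 1-2h$. Then $(L^r-1)/(L-1) \ge rL^{r-1} \ge (1-2h)(1-12\varepsilon) \ge c$. The bounded case thus follows from Theorem~\ref{T_bounded} with $L^\gamma \ge K$ in place of $K$.

In general, let $D(t) = c\,u_\gamma(t) - u_{\gamma'}(1-c+ct)$. Lemma~\ref{L_pointwise} gives $D \le 0$ on $(0,L]$. For $t > L$ we have $1-c+ct \le t$, so $D'(t) \le c(t^h-t^{-h})/t \le 4ch\,t^{-3/4}$ by convexity of $\sinh$ on $[0,\infty)$. Hence
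\begin{equation}\label{eq_D}
D(t) \le 16ch\,L^{-1/4}\sqrt t \quad\text{for all } t > 0.
\end{equation}

Fix a finite set of alternatives and a moderate bet $(x,x_*)$ on one thinned observation. Let $M$ be the maximum of $((1-c)\sqrt{x_*} + c\,\E_\Q[\sqrt x])^2$ over this finite set. The thinned laws also satisfy \eqref{eq_chi}, so by the Cauchy--Schwarz inequality the price of the bet is at least $M/K$ under \emph{every} $\P \in \Pcal$. Define
\[
k = x_* + e^{-\Lambda}M, \qquad y = (1-c)k + cx.
\]
These depend measurably on any parameter $w$. The price increases by a factor of at most $1 + 14\varepsilon Ke^{-\Lambda}$. For $\Q$ in the finite set, let $v$ and $v'$ be the old and new values. Using $u_{\gamma'} \le \log \le u_\gamma$, $x_* \le k$, and \eqref{eq_D},
\[
\log\frac vk \le c\,\E_\Q\Big[u_\gamma\Big(\frac xk\Big)\Big]
\le \E_\Q\Big[u_{\gamma'}\Big(\frac yk\Big)\Big] + 16hL^{-1/4}\sqrt{\frac Mk}
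\le \log\frac{v'}{k} + 16he^{-\Lambda}.
\]
Therefore $y\exp(16he^{-\Lambda})$ matches the bet with loss $30\varepsilon Ke^{-\Lambda}$, on all null laws and the chosen alternatives. Apply Lemmas~\ref{L_tensor} and~\ref{L_limit}.
\end{proof}

\section{A uniform Chernoff--Stein lemma}\label{S_stein}

Assume \eqref{eq_chi} throughout this section, and write $a = \log(1/\alpha)$. Define
\[
N = N(a) = \min\{n \colon \text{some } X \in \Ecal_n \text{ has } \E_\Q[\log X] \ge a \text{ for all } \Q \in \Qcal\}.
\]
For a point alternative, this is the first sample size at which the numeraire has e-power at least $a$. Set
\[
\Lambda = \Lambda(a) = \begin{cases} \log(eK) & \text{in the bounded case,} \\ \log\big(eK(1+N/a)\big) & \text{otherwise,} \end{cases}
\qquad
\omega_b = \sqrt{\frac{\Lambda b}{a}} + \frac{\Lambda b}{a}.
\]
A \emph{sequential test} of level $\alpha$ is a stopping time $\tau \ge 1$ with $\P(\tau < \infty) \le \alpha$ for all $\P \in \Pcal$. An \emph{e-process} is a nonnegative adapted process whose value at every finite stopping time is an e-variable.

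\begin{theorem}\label{T_stein}
There is a universal constant $C$ such that the following hold whenever $N < \infty$, $a \ge C\Lambda$, and $b \ge 1$.
\begin{enumerate}
\item\label{s1} If $m \ge (1+C\omega_b)N$, some level-$\alpha$ test of $m$ observations has power at least $1-e^{-b}$ under every $\Q \in \Qcal$. For a point alternative, rejecting when the numeraire is at least $1/\alpha$ gives power at least $1-2e^{-b}$.
\item\label{s2} If $1 \le n \le (1-C\omega_b)N$, every level-$\alpha$ test of $n$ observations has power less than $e^{-b}$ under some $\Q \in \Qcal$.
\item\label{s3} Every sequential test of level $\alpha$ satisfies $\sup_{\Q \in \Qcal}\E_\Q[\tau] \ge (1-C\sqrt{\Lambda/a})N$.
\item\label{s4} There is an e-process, not depending on $\alpha$, such that the first time $\tau$ at which it reaches $1/\alpha$ satisfies $\sup_{\Q \in \Qcal}\E_\Q[\tau] \le (1+C\sqrt{\Lambda/a})N$.
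\end{enumerate}
\end{theorem}

For fixed hypotheses with positive growth rate, $\Lambda$ stays bounded as $\alpha \to 0$, and the theorem gives a strong converse with a window of $O(\sqrt a)$ observations. By the central limit theorem, this order in \ref{s1} and \ref{s2} is already optimal for simple hypotheses. The main point, however, is that the hypotheses may vary arbitrarily with $\alpha$, provided $\Lambda = o(a)$.

The theorem follows from a stronger statement that treats each alternative separately. Evidence obtained only on average, or only with small probability, can be obtained with high probability from slightly more data. We have not optimized the constants.

\begin{proposition}\label{P_boost}
Let $X \in \Ecal_n$, $a > 0$, and $b \ge 1$. Let $\Lambda$ be any number at least $\log(eK(1+n/a))$, or at least $\log(eK)$ in the bounded case, and define $\omega_b$ as above. Suppose $a \ge 10^6\Lambda$ and $m \ge (1+C_0\omega_b)n$, where $C_0 = 1200$. Then there is $Y \in \Ecal_m$ such that
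\[
\E_\Q[\log Y] \ge (1+\omega_b)a \quad\text{and}\quad \Q\big(\log Y \ge (1+\omega_b)a\big) \ge 1-e^{-b}
\]
for every $\Q \in \Qcal$ that satisfies one of the following:
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item\label{bA} $\E_\Q[\log X] \ge a$;
\item\label{bB} $\E_\Q[1 \wedge e^{-a}X] \ge e^{-b}$ and $a \ge 10^6\Lambda b$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that some $\Q$ satisfies \ref{bA} or \ref{bB}. In the first case $a \le nH(\Q \mid \P) \le n\log K$ for any $\P \in \Pcal$. In the second, the Cauchy--Schwarz inequality gives $e^{-2b} \le e^{-a}K^n$. Either way $n \ge a/(2\Lambda)$. Set $\varepsilon = \min(\sqrt{\Lambda b/a},10^{-3})$ and $h = \varepsilon/\Lambda$. Then $\varepsilon^2 \ge \Lambda/a$, and so $\varepsilon^2 n \ge 1/2$.

Let $\ell = \lceil(1+30\varepsilon)n\rceil$, so that $\ell \le (1+31\varepsilon)n$ and $\ell \le m$. Thin $\ell$ observations with $c = 1-14\varepsilon$. The number of blanks has mean and variance at most $15\varepsilon n$. By Chebyshev's inequality, fewer than $n$ observations are retained with probability at most $1/(15\varepsilon n) \le \varepsilon$. Let $\widetilde X$ equal one on that event, and otherwise equal $X$ evaluated on the first $n$ retained observations. This is an e-variable, and we claim that
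\[
\log V^{1-h}_{\Q^{(c)}}(\widetilde X) \ge (1-2\varepsilon)a.
\]
Under \ref{bA}, the left side is at least the e-power of $\widetilde X$, which is at least $(1-\varepsilon)a$. Under \ref{bB}, the inequality $X^h \ge e^{ah}(1 \wedge e^{-a}X)$ shows that $\widetilde X^h$ has mean at least $(1-\varepsilon)e^{ah-b} \ge e^{ah-2b}$, and $b/h = \varepsilon a$. This proves the claim.

Proposition~\ref{P_moment} matches $\widetilde X$ with loss at most $12\varepsilon a$. After rescaling we obtain $Y_0 \in \Ecal_\ell$ with $\log V^{1+h}_\Q(Y_0) \ge (1-14\varepsilon)a$. Define, with indices taken modulo $m$,
\[
Y = \prod_{j=1}^m Y_0(Z_j,\ldots,Z_{j+\ell-1})^{1/\ell}.
\]
The inequality of \cite{Finner} states that $\E[\prod_j f_j^{1/\ell}] \le \prod_j \E[f_j]^{1/\ell}$ for nonnegative functions $f_j$ of independent variables, if each variable appears in at most $\ell$ of them. Applied to $Y_0$ under $\P$, it shows that $Y \in \Ecal_m$. Applied to $Y_0^{-h}$ under $\Q$, it gives
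\[
\log V^{1+h}_\Q(Y) \ge \frac m\ell(1-14\varepsilon)a \ge \frac{1+1200\omega_b}{1+50\varepsilon}\,a \ge (1+1001\omega_b)a \ge (1+\omega_b)a + \frac bh.
\]
Here we used $\varepsilon \le \min(\omega_b,10^{-3})$ and $b/h = \max(\sqrt{\Lambda ab},10^3\Lambda b)$. The two conclusions follow from $V^1 \ge V^{1+h}$ and from Markov's inequality for $Y^{-h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_stein}]
We use repeatedly that $a\omega_b \ge \sqrt a + b$ and $\omega_b \le b\,\omega_1 \le 2b\sqrt{\Lambda/a}$. Also $\omega_b N \ge 1$, because $N \ge a/\Lambda$.

\ref{s1}: Apply Proposition~\ref{P_boost} to the e-variable in the definition of $N$, and reject when $Y \ge 1/\alpha$. For a point alternative, the numeraire $X^* \in \Ecal_m$ satisfies $\E_\Q[Y/X^*] \le 1$ \citep{LRR}. Thus $X^* \ge e^{-b}Y$ with probability at least $1-e^{-b}$, and the second claim follows from $a\omega_b \ge b$.

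\ref{s2}: Put $C_1 = C_0+1$ and let $1 \le n \le (1-C_1\omega_b)N$. Then $\omega_b < 10^{-3}$, so $a \ge 10^6\Lambda b$. Moreover $(1+C_0\omega_b)n \le (1-\omega_b)N \le N-1$. For a level-$\alpha$ test $\phi$, Proposition~\ref{P_boost} applied to $X = \phi/\alpha$ gives $Y \in \Ecal_{N-1}$ such that
\begin{equation}\label{eq_converse}
\E_\Q[\phi] \ge e^{-b} \quad\Longrightarrow\quad \E_\Q[\log Y] \ge a+b.
\end{equation}
By minimality of $N$, the right side fails for some $\Q$.

\ref{s3}: For $j = 1,2,\ldots$ let $n_j = \lfloor(1-C_1\omega_j)N\rfloor$. Whenever $n_j \ge 1$, let $Y_j \in \Ecal_{N-1}$ satisfy \eqref{eq_converse} with $b = j$ and $\phi = \bm1_{\{\tau \le n_j\}}$. The sum of $2^{-j}Y_j$ over these $j$ lies in $\Ecal_{N-1}$, so its e-power is less than $a$ under some $\Q$. For this one $\Q$, \eqref{eq_converse} gives $\Q(\tau \le n_j) < e^{-j}$ for every $j$, the case $n_j \le 0$ being trivial. Hence $\Q(N-\tau \ge C_1 j\omega_1 N) \le e^{-j}$, and summing gives $\E_\Q[(N-\tau)^+] \le 2C_1\omega_1 N$.

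\ref{s4}: Consider the positive integers $k$ with $N(k) < \infty$ and $k \ge 10^6\Lambda(k)$. For each of them and each $j \ge 1$, apply Proposition~\ref{P_boost} with $(k,j,\Lambda(k))$ in place of $(a,b,\Lambda)$ to the e-variable defining $N(k)$. Use the smallest admissible sample size $m_{k,j}$, and call the result $Y_{k,j}$. The process
\[
E_t = \sum_{k,j} \frac{2^{-j}}{k(k+1)}\, Y_{k,j}\, \bm1_{\{t \ge m_{k,j}\}}
\]
is adapted and satisfies $\E_\P[\sup_t E_t] \le 1$, so it is an e-process.

Now take $k = \lfloor a \rfloor$. Then $N(k) \le N$ and $\Lambda(k) \le 2\Lambda$, so $k$ occurs in the sum if $C \ge 4\cdot 10^6$. Furthermore $m_{k,j} \le N + (4C_0+1)j\omega_1 N$. Under any $\Q$, with probability at least $1-e^{-j}$ we have $\log Y_{k,j} \ge k+\sqrt k+j$, and then
\[
E_{m_{k,j}} \ge \frac{e^{k+\sqrt k}}{k(k+1)} \ge e^{k+1} \ge \frac1\alpha.
\]
Thus $\Q(\tau > m_{k,j}) \le e^{-j}$, and summing gives $\E_\Q[\tau] \le N + 2(4C_0+1)\omega_1 N$.
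\end{proof}

\section{Examples}\label{S_examples}

\subsection{Uniformity on a large alphabet}\label{S_uniformity}

Let the null be the uniform law on $\{1,\ldots,k\} \times \{-1,1\}$. Following \cite{Paninski}, fix $r \in (0,1]$ and let $\Qcal$ consist of the laws $\Q_\sigma(i,s) = (1+rs\sigma_i)/(2k)$ for $\sigma \in \{-1,1\}^k$. The average of the $2^k$ likelihood ratios has e-power at least $nr^2/2 - k\log 2$, so the limiting growth rate satisfies $d \ge r^2/2$.

On the other hand, $G(n)$ is at most the R\'enyi divergence of order two of the uniform mixture from the null. With $\sigma,\sigma'$ independent and uniform, this gives
\[
G(n) \le \log\E\big[(1+r^2\langle\sigma,\sigma'\rangle/k)^n\big] \le \frac{n^2r^4}{2k}.
\]
Hence $N \ge \sqrt{2ka}/r^2$, whereas $a/d \le 2a/r^2$. The limiting rate does not give even the correct order until $\alpha$ is exponentially small in $k$. Theorem~\ref{T_stein} applies with $K = 2$, uniformly in $k$ and $r$. It applies equally to every subset of $\Qcal$.

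\subsection{Hypotheses that satisfy the tail condition}

If $\Pcal$ and $\Qcal$ consist of Gaussian laws with identity covariance, and each null mean is within distance $r$ of each alternative mean, then \eqref{eq_chi} holds with $K = e^{r^2}$. The dimension and the shapes of the two sets are irrelevant.

For an example without a reference measure, take any set $\Pcal_0$ of laws, a point alternative $\Q$, and $\lambda \in (0,1)$. The null $\{(1-\lambda)\P + \lambda\Q \colon \P \in \Pcal_0\}$ falls under the bounded case with $K = 1/\lambda$, and the window widens only by a factor of order $\sqrt{\log(e/\lambda)}$.

\subsection{A tail condition is necessary}

Let $\Q(A) = q \in (0,1)$ and let the null be the single law $\Q(\,\cdot \mid A^c)$. The best level-$\alpha$ test of $n$ observations has power $1-(1-\alpha)(1-q)^n$. For small $q$ this rises gradually on the scale $1/q$, however small $\alpha$ is. Meanwhile $N = 1$, since the numeraire is infinite on $A$. So Theorem~\ref{T_stein} cannot hold without assumptions.

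\subsection{Label noise}

Theorem~\ref{T_comparison} also compares different sources of data. Let an observation consist of a covariate with known law and a label in $\{-1,1\}$ with conditional mean $f$, where $|f| \le r < 1$. The hypotheses are two arbitrary classes of such functions. Flipping each label independently with a fixed probability less than $1/2$ replaces $f$ by $\lambda f$ for some $\lambda \in (0,1]$.

The relative entropy between two label distributions is a Bregman divergence in their means, generated by a function with second derivative $1/(1-t^2)$. The noise therefore multiplies it by at least $c = \lambda^2(1-r^2)$, and this remains true on the convex hulls. By Corollary~\ref{C_dominated} with $\gamma = \gamma' = 1$, $n$ noisy observations yield as much e-power under every alternative as any e-variable based on a binomial$(n,c)$ number of clean ones.

\section{Beyond small levels: U-statistics}\label{S_ustat}

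At a fixed level the power need not have a sharp threshold. The next result shows that any gradual part of the transition is explained by statistics of bounded order. It is a statistical counterpart of the principle of \cite{Friedgut} that coarse thresholds have local causes. Note that the likelihood ratio bound is now in the opposite direction.

\begin{theorem}\label{T_ustat}
For all $K > 1$ and $\varepsilon \in (0,1)$ there is $D$ with the following property. Suppose $\P \le K\Q$ for all $\P \in \Pcal$. Let $\phi$ be any test of $n$ observations, and set $m = \lceil(1+\varepsilon)n\rceil$. Then there are a U-statistic $U$ of order at most $D$ in $m$ observations and a test $\chi$ of $\lceil(1+\varepsilon)m\rceil$ observations such that, with $\psi = (U \vee 0) \wedge 1$,
\begin{enumerate}
\item $|\E_\Q[\psi] - \E_\Q[\phi]| \le 2\varepsilon$ and $\E_\Q[\chi] \ge 1-\varepsilon$;
\item every $\P \in \Pcal$ satisfies $|\E_\P[\psi] - \E_\P[\phi]| \le 2\varepsilon$ or $\E_\P[\chi] \le \varepsilon$.
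\end{enumerate}
\end{theorem}

\begin{proof}
Set $\Lambda = \log(eK)$ and $b = 1 \vee \log(1/\varepsilon)$. Choose $a \ge 10^6\Lambda b$ with $C_0\omega_b \le \varepsilon$, and then $D$ with $\varepsilon^{-2}(1+\varepsilon)^{-D} \le e^{-a}$.

We may take $\phi$ symmetric. Let $\phi = \sum_{S \subset \{1,\ldots,n\}} \phi_{|S|}(Z_S)$ be its Hoeffding decomposition under $\Q$. The average of $\phi$ over all $n$-subsets of the $m$ observations is
\[
\bar\phi = \sum_{k=0}^n w_k \sum_{S \subset \{1,\ldots,m\},\, |S| = k} \phi_k(Z_S), \qquad w_k = \binom nk \Big/ \binom mk \le (1+\varepsilon)^{-k}.
\]
It has the same mean as $\phi$ under every i.i.d.\ law. Let $U$ be the sum of the terms with $k \le D$. By orthogonality,
\[
\E_\Q[(\bar\phi-U)^2] = \sum_{k>D} w_k \binom nk \E_\Q[\phi_k^2] \le (1+\varepsilon)^{-D}.
\]
Thus the event $A = \{|\bar\phi-\psi| > \varepsilon\}$ has $\Q(A) \le e^{-a} \le \varepsilon$. Under any law that gives $A$ probability at most $\varepsilon$, the means of $\psi$ and $\phi$ differ by at most $2\varepsilon$.

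For the remaining laws, apply Proposition~\ref{P_boost} to $X = e^a\bm1_A$, with $\{\Q\}$ as the null and $\Pcal$ as the alternative. This gives a bet $Y$ on $\lceil(1+\varepsilon)m\rceil$ observations with $\E_\Q[Y] \le 1$, such that $\P(Y < e^a) \le \varepsilon$ whenever $\P(A) > \varepsilon$. Set $\chi = \bm1_{\{Y < e^a\}}$.
\end{proof}

\begin{remark}
Suppose a finite group of transformations of $\Zcal$ preserves $\Q$ and acts transitively on $\Pcal$. We may then take $\phi$, and hence $\psi$, to be invariant, and obtain a dichotomy. Either about $(1+\varepsilon)^2n$ observations bring both errors down to $\varepsilon$, or the errors of the best test are reproduced to within $2\varepsilon$ by a U-statistic whose order depends on neither $n$ nor the dimension.
\end{remark}

\section{Summary}\label{S_summary}

Comparisons between composite testing problems, and between attitudes to risk, can be checked on a single observation. Under a tail condition on the likelihood ratios, it follows that optimal e-power determines both the Neyman--Pearson sample size and the duration of an optimal sequential test, with an error that does not depend on the complexity of the hypotheses. This extends the classical justification of the logarithmic criterion to problems in which the optimal e-variable is far from a product.

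Two questions remain. Condition \eqref{eq_chi} is imposed on all pairs of laws, so it excludes nulls that contain a law singular to an alternative. One would like to impose it only on the least favorable mixtures. In addition, we convert bets at a fixed horizon and assemble an e-process afterwards. We do not know whether a whole e-process can be converted without loss.

\begin{thebibliography}{99}

\bibitem[Birrell et~al.(2021)]{Birrell}
J.~Birrell, P.~Dupuis, M.~A. Katsoulakis, L.~Rey-Bellet, and J.~Wang. Variational representations and neural network estimation of R\'enyi divergences. \emph{SIAM J. Math. Data Sci.}, 3(4):1093--1116, 2021.

\bibitem[Blackwell(1953)]{Blackwell}
D.~Blackwell. Equivalent comparisons of experiments. \emph{Ann. Math. Statist.}, 24(2):265--272, 1953.

\bibitem[Bleuler et~al.(2019)]{BLP}
C.~Bleuler, A.~Lapidoth, and C.~Pfister. Gambling and R\'enyi divergence. arXiv:1901.06278, 2019.

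\bibitem[Bonami(1970)]{Bonami}
A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem[Borell(1982)]{Borell}
C.~Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.}, 180:225--234, 1982.

\bibitem[Breiman(1961)]{Breiman}
L.~Breiman. Optimal gambling systems for favorable games. In \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 65--78, 1961.

\bibitem[Degenne and Serr\'e(2026)]{DS}
R.~Degenne and G.~Serr\'e. The optimal rates of sequential testing and bandit identification. arXiv:2612.05673, 2026.

\bibitem[Finner(1992)]{Finner}
H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20(4):1893--1901, 1992.

\bibitem[Forr\'e(2026)]{Forre}
P.~Forr\'e. The type-II error of test supermartingales: e-power versus the Chernoff--Stein exponent. arXiv:2609.27765, 2026.

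\bibitem[Friedgut(1999)]{Friedgut}
E.~Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix by J.~Bourgain. \emph{J. Amer. Math. Soc.}, 12(4):1017--1054, 1999.

\bibitem[Gr\"unwald et~al.(2024)]{GHK}
P.~Gr\"unwald, R.~de~Heide, and W.~Koolen. Safe testing. \emph{J. R. Stat. Soc. Ser. B}, 86(5):1091--1128, 2024.

\bibitem[K\"orner and Marton(1977)]{KM}
J.~K\"orner and K.~Marton. Comparison of two noisy channels. In \emph{Topics in Information Theory}, pages 411--423. North-Holland, 1977.

\bibitem[Larsson et~al.(2025)]{LRR}
M.~Larsson, A.~Ramdas, and J.~Ruf. The numeraire e-variable and reverse information projection. \emph{Ann. Statist.}, 53(3), 2025.

\bibitem[Liu et~al.(2020)]{LHV}
J.~Liu, R.~van Handel, and S.~Verd\'u. Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.}, 2(2):103--163, 2020.

\bibitem[Mossel et~al.(2013)]{MOS}
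E.~Mossel, K.~Oleszkiewicz, and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.}, 23(3):1062--1097, 2013.

\bibitem[Mu et~al.(2021)]{MPST}
X.~Mu, L.~Pomatto, P.~Strack, and O.~Tamuz. From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica}, 89(1):475--506, 2021.

\bibitem[Paninski(2008)]{Paninski}
L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 54(10):4750--4755, 2008.

\bibitem[Polyanskiy and Wu(2017)]{PW}
Y.~Polyanskiy and Y.~Wu. Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}, pages 211--249. Springer, 2017.

\bibitem[Ram et~al.(2026)]{RLRR}
A.~Ram, M.~Larsson, J.~Ruf, and A.~Ramdas. Strong duality for the GROW criterion. arXiv:2606.24768, 2026.

\bibitem[Ram and Ramdas(2026)]{RR}
A.~Ram and A.~Ramdas. The optimal betting wealth growth rate. arXiv:2604.25280, 2026.

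\bibitem[Ramdas(2026)]{Ramdas}
A.~Ramdas. A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752, 2026.

\bibitem[Vera-Sig\"uenza and Esposito(2026)]{VE}
E.~Vera-Sig\"uenza and A.~R. Esposito. Finite sample bounds for composite hypothesis testing. arXiv:2608.28068, 2026.

\bibitem[\v{Z}itkovi\'c(2010)]{Zitkovic}
G.~\v{Z}itkovi\'c. Convex compactness and its applications. \emph{Math. Financ. Econ.}, 3(1):1--12, 2010.

\end{thebibliography}

\appendix

\section{From finite families to all indices}\label{app_limit}

The following lemma is a form of convex compactness in the sense of \cite{Zitkovic}. In the text it is applied to $\Tcal^n$ and $(\Tcal')^n$; domination and finiteness of the divergences pass to products.

\begin{lemma}\label{L_limit}
Let all $\Q'_\eta$ be absolutely continuous with respect to a probability measure $\mu$. If $\gamma' \le 1$, assume that for each $\eta$ there is $\theta$ with $R_{1/\gamma'}(\Q'_\eta \mid \P'_\theta) < \infty$. Let $\mathfrak F$ be one of the following families of index sets:
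\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{la} all finite sets, in which case we also assume $\P'_\theta \ll \mu$ for all $\theta$;
\item\label{lb} all unions of $\Theta_0$ with a finite subset of $\Theta_1$.
\end{enumerate}
Suppose that for all $F \in \mathfrak F$ and $\delta' > \delta$, every moderate bet is matched on $F$ with loss $\delta'$ by a moderate bet. Then every bet $X$ with finite prices is matched with loss $\delta$ on all indices.
\end{lemma}

\begin{proof}
For $F \in \mathfrak F$ and $j \ge 1$, let $C_{F,j}$ be the set of moderate $Y$ with
\[
\E_{\P'_\theta}[Y] \le e^{\delta+1/j}\big(\E_{\P_\theta}[X] + 1/j\big), \qquad V^{\gamma'}_{\Q'_\eta}(Y) \ge \big(V^\gamma_{\Q_\eta}(X) \wedge j\big) - 1/j
\]
for all $\theta,\eta \in F$. These sets are convex and decrease as $(F,j)$ increases. They are nonempty, as one sees by matching $(X \wedge l) + 1/j$ for large $l$.

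Let $s_{F,j}$ be the infimum of $\int e^{-Y}d\mu$ over $C_{F,j}$, and let $s = \sup_{F,j} s_{F,j}$. Choose $Y_{F,j} \in C_{F,j}$ within $1/j$ of the infimum. If $Y'$ and $Y''$ are two such choices with indices beyond $(F,j)$, their midpoint lies in $C_{F,j}$, so
\[
\int \big(e^{-Y'/2} - e^{-Y''/2}\big)^2 d\mu \le 2(s + 1/j - s_{F,j}).
\]
Hence the net $e^{-Y_{F,j}/2}$ converges in $L^2(\mu)$ to $e^{-Y/2}$ for some bet $Y$. In particular, for each $F$ there is a sequence $Y_j \in C_{F,j}$ that converges to $Y$ $\mu$-almost surely.

In case \ref{la}, Fatou's lemma along such a sequence with $\theta \in F$ gives the price inequality for $\theta$. In case \ref{lb}, redefine $Y$ as the pointwise limit inferior of one such sequence. This changes $Y$ only on a $\mu$-nullset, and Fatou's lemma gives all the price inequalities at once.

Finally fix $\eta$ and write $\Q = \Q'_\eta$. It suffices to show that $V^{\gamma'}_\Q(Y) \ge \limsup_j V^{\gamma'}_\Q(Y_j)$ along a sequence with $\eta \in F$. For $\gamma' > 1$ this is Fatou's lemma for $Y_j^{1-\gamma'}$. For $\gamma' \le 1$, include in $F$ an index $\theta$ with finite divergence, and write $\P = \P'_\theta$ and $r = d\Q/d\P$. The prices $\E_\P[Y_j]$ are bounded. If $\gamma' < 1$, H\"older's inequality gives
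\[
\E_\Q\big[Y_j^{1-\gamma'}\bm1_A\big] \le \E_\P[Y_j]^{1-\gamma'}\,\E_\Q\big[r^{1/\gamma'-1}\bm1_A\big]^{\gamma'}
\]
for every event $A$. If $\gamma' = 1$, we have $\log^+Y_j \le \log^+r + \log^+(Y_j/r)$ and $\E_\Q[Y_j/r] \le \E_\P[Y_j]$. In both cases the positive parts of $u_{\gamma'}(Y_j)$ are uniformly integrable under $\Q$, and the reverse Fatou lemma completes the proof.
\end{proof}

\end{document}
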